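# CTMRG message passing on arbitrary graphs, with error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the corner transfer matrix (CTM) message-passing equations from planar graphs to arbitrary graphs, three-dimensional lattices included, by letting any family of cycles serve as faces. Marking one edge on each face turns the equations into belief propagation on a compressed network, and gives an iteration that never inverts a corner matrix. We then prove error bounds that are uniform in the system size. For positive networks on hypercubic lattices and bounded-degree planar graphs, there are solutions whose free-energy error per site vanishes with growing message size, at every temperature. Near corner-double-line networks, in any dimension, there is a solution with an explicit error. On weakly coupled planar tilings, with no symmetry assumed, a finite bond dimension reproduces the free energy to any prescribed order. The extra cycles are needed even in the plane: we give a planar Ising model on which the planar equations keep a finite error per site at every fixed bond dimension.

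## 1 Introduction

Lattice partition functions and expectation values in tensor network states are both contractions of networks with loops. Exact contraction generally has exponential cost. One therefore wants a local approximation with a parameter that controls the error independently of the size of the graph.

Belief propagation (BP) is local and applies to every graph [1], but it has no such parameter. It has been refined using blocks [2], overlapping regions [3] and cluster expansions [4]. The CTM equations [5] and the CTM renormalization group (CTMRG) [6] do have such a parameter, the bond dimension $\chi$, but they were long tied to particular lattices. In three dimensions there are constructions for the cubic lattice [7, 8].

Two recent works connect these approaches. Lukin and Sotnikov [9] wrote the CTM equations as local message equations on general planar graphs. Woolls et al. [10] derived CTMRG from a stationary Bethe-like functional, whose error is quadratic in the error of the environment. Both methods are planar, as the survey [11] records. Ref. [9] leaves open the extension to general three-dimensional graphs, which it ranks as the most important problem, and a general algorithm without inverse corner matrices. Its evidence for accuracy is numerical. Finite-$\chi$ solutions are also used to generate series expansions [12], but we know of no proof that accurate solutions exist at size-independent $\chi$ for networks without symmetry.

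In this paper we formulate the equations on any graph and remove the corner inverses (Sec. 2). We show that the planar equations do not converge uniformly on planar graphs (Proposition 3). We then prove three existence theorems with size-independent error bounds (Theorems 4–6). The work is entirely analytical.

Several ingredients have precedents. The planar form of our functional is due to Refs. [5, 10]. Approximate contraction was written as the insertion of projectors in Refs. [13, 14], and higher-rank BP on a ring appears in Ref. [15]. Projectors were obtained by subspace iteration in Ref. [16]. That blocking produces corner-double-line tensors is a standard idea [17], and Ref. [18] treats tensor blocking at high temperature rigorously.

## 2 Vertex models

### 2.1 Tensor networks and face messages

Let $G$ be a finite graph with $N$ vertices and no self-loops. Each vertex $v$ carries a complex tensor $T_v$ with one index of dimension $D_e\le D$ for each incident edge $e$. The full contraction is $Z$.

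We fix a family of directed simple cycles of $G$ and call them *faces*. No embedding is assumed, and an edge may lie on any number of faces. Each face $f$ has a dimension $\chi_f$, and $\chi=\max_f\chi_f$. There are two kinds of unknowns:

- The message $B_{v,e}$ arrives at $v$ along $e$. It has the index of $e$ and one virtual index of dimension $\chi_f$ for each face $f$ through $e$.
- The corner matrix $X_{e,f}$ is a $\chi_f\times\chi_f$ matrix for each edge $e$ of $f$. Its row index sits at the end where $f$ enters $e$, and its column index at the end where $f$ leaves.

They define three kinds of local contractions:

- $Z_v$ contracts $T_v$ with all messages arriving at $v$. Each face through $v$ occurs in exactly two of them, and these two virtual indices are joined.
- $Z_e$ contracts the two messages on $e$. Their edge indices are joined directly, and their $f$-indices are joined through $X_{e,f}$.
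- $Z_f=\operatorname{tr}(X_{e_1,f}\cdots X_{e_n,f})$ is the product around the face.

The estimate of $Z$ is

$$Z_{\rm CTM}=\frac{\prod_vZ_v\,\prod_fZ_f}{\prod_eZ_e}.\tag{1}$$

It is unchanged by rescaling any unknown, and by a $GL(\chi_f)$ change of basis at any corner $(v,f)$.

### 2.2 The CTM equations and their limits

We require (1) to be stationary:

$$\frac1{Z_v}\frac{\partial Z_v}{\partial B_{v,e}}=\frac1{Z_e}\frac{\partial Z_e}{\partial B_{v,e}},\tag{2a}$$

$$\frac1{Z_e}\frac{\partial Z_e}{\partial X_{e,f}}=\frac1{Z_f}\frac{\partial Z_f}{\partial X_{e,f}}.\tag{2b}$$

A *solution* satisfies (2) with all $Z_v,Z_e,Z_f\neq0$. It is *regular* if every $X_{e,f}$ is invertible. The equations themselves contain no matrix inverses.

A face with $\chi_f=1$ cancels from (1) and can be dropped. If all faces are dropped, (2a) is BP and (1) is the Bethe estimate.

For a plane graph, take the bounded faces, oriented counterclockwise, and let $A$ and $C_{v,f}$ be the messages and corners of Ref. [9]. Set $X_{e,f}=C_{w,f}$, where $w$ is the vertex at which $f$ leaves $e$. Let $B_{v,e}$ be the message $A$ arriving at $v$ along $e$, multiplied by $C_{v,f}$ if $f$ leaves $v$ along $e$. Then (2a) is the message equation of Ref. [9], multiplied by a corner matrix. Given (2a), Eq. (2b) is its corner equation. With $Z_e=Z_f=1$, Eq. (1) is its product $\prod_v\kappa_v$. So the planar solutions with invertible corners are exactly our regular solutions for these faces.

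As in the planar case, a regular solution gives an environment for any connected subgraph. One attaches messages to the external legs. For each face not contained in the subgraph, one continues its index along internal edges with $X_{e,f}^{-1}$. By (2a), removing a leaf $v$ attached through $e$ changes the result only by the factor $Z_v/Z_e$.

### 2.3 Marked edges and projectors

A *marking* chooses an edge $e_f$ on every face, with different edges for different faces. By Hall's theorem, one exists if the shortest face length is at least the largest number of faces through an edge. This covers all planar lattices and the cubic lattice with all its plaquettes.

Let $\mathcal K_f$ be the space of the indices of a message on $e_f$ other than its $f$-index. The messages at the start and end of $e_f$ are then matrices

$$R_f:\mathbb C^{\chi_f}\to\mathcal K_f,\qquad L_f:\mathcal K_f\to\mathbb C^{\chi_f}.$$

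We impose $L_fR_f=1$, so that $P_f=R_fL_f$ is a projector.

The *compressed network* lives on the unmarked edges. Its tensor at $v$ is the contraction $Z_v$ with the messages on unmarked edges left out and their indices open. Given BP messages for this network, define the environments $\tilde L_f$ and $\tilde R_f$ by

$$d\log Z_u=\operatorname{tr}(\tilde L_f\,dR_f),\qquad d\log Z_v=\operatorname{tr}(dL_f\,\tilde R_f),$$

where $e_f$ runs from $u$ to $v$.

Call the marking *acyclic* if the faces can be ordered so that $e_f$ lies on no later face. This is a sequence of elementary collapses, as in discrete Morse theory [19].

**Proposition 1.**

(a) Take a BP fixed point of the compressed network, and suppose there are matrices $\rho_f$ with

$$\tilde R_f=R_f\rho_f,\qquad\tilde L_f=\rho_fL_f.\tag{3}$$

Then $X_{e_f,f}=\rho_f$, with all other corners equal to $1$, gives a solution of (2). Its value $Z_{\rm CTM}$ is the Bethe estimate of the compressed network. Up to gauge and scale, every regular solution arises in this way, for any marking.

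(b) For an acyclic marking, (3) is equivalent to

$$\tilde R_f=P_f\tilde R_f,\qquad\tilde L_f=\tilde L_fP_f.\tag{4}$$

*Proof.* (a) We have $\operatorname{tr}\rho_f=\operatorname{tr}(L_f\tilde R_f)=1$. Hence $Z_f=1$ and $Z_{e_f}=\operatorname{tr}(\rho_fL_fR_f)=1$, which gives the value. Equation (2a) is BP on unmarked edges and is (3) on marked ones. Equation (2b) for $X_{e_f,f}$ is $L_fR_f=1$.

It remains to check (2b) for $e\ne e_f$. Inserting a matrix $O$ on the $f$-index at a vertex $v$ multiplies $Z_v$ by $\operatorname{tr}(O\rho_{v,f})$, which defines $\rho_{v,f}$. The insertion can be absorbed into $B_{v,e}$. By (2a), $\rho_{v,f}$ therefore equals the matrix defined by the same insertion in $Z_e$. That matrix is the same at both ends of $e$, because $X_{e,f}=1$.

Thus $\rho_{v,f}$ is constant along the path $f\setminus e_f$. At the two ends of the path it equals $L_f\tilde R_f$ and $\tilde L_fR_f$, which are both $\rho_f$. This is (2b).

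Conversely, invertible corners can be gauged to $1$ on all edges of $f$ except $e_f$. Then (2b) gives $L_fR_f\propto1$. After rescaling, (2a) gives BP and (3).

(b) Given (4), we need $L_f\tilde R_f=\tilde L_fR_f$. The argument along $f\setminus e_f$ uses (2a) only on unmarked edges and on marked edges of later faces. Induction from the last face to the first proves the equality. ∎

For an acyclic marking, the compressed network can be built one face at a time. At step $f$ the edge $e_f$ carries the space $\mathcal K_f$. We insert $R_fL_f$ there and reroute the middle index along $f\setminus e_f$. Call the contraction of the final network $\hat Z(L,R)$.

If the unmarked edges form a forest, BP is exact. Then $Z_{\rm CTM}=\hat Z$, and $\tilde L_f,\tilde R_f$ are the logarithmic derivatives of $\hat Z$. So (4) says that $\hat Z$ is stationary in the projectors.

Call a face *lossless* if $\chi_f=\dim\mathcal K_f$ and $L_f=R_f=1$. Such a face only reroutes indices, and it satisfies (4) trivially.

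**Corollary 2.** Suppose that $Z\ne0$, the marking is acyclic, and the unmarked edges form a forest. Making every face lossless gives a solution with $Z_{\rm CTM}=Z$ and with the exact environment of every $T_v$.

### 2.4 The algorithm

Proposition 1 gives the following cycle.

1. Update the BP messages of the compressed network. On a forest, one inward and one outward pass suffice.
2. For a face $f$, compute a thin QR factorization $\tilde R_f=QS$ and set $R_f\leftarrow Q(L_fQ)^{-1}$.
3. Compute a thin factorization $\tilde L_f=S'Q'$, where $Q'$ has orthonormal rows, and set $L_f\leftarrow(Q'R_f)^{-1}Q'$.

Both updates preserve $L_fR_f=1$. Every regular solution is a fixed point, and every fixed point satisfies (4). For an acyclic marking, fixed points therefore solve (2). For other markings, such as periodic ones, one must also check that $L_f\tilde R_f=\tilde L_fR_f$.

The triangular factors, which carry the corner spectrum, are discarded. Trivalent vertices and triangular faces need no separate treatment.

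At a regular solution, choose the gauge in which $R_f$ is an isometry. For an acyclic marking this can be done for all faces, in order. Then $L_fQ$ is unitary, $\|Q'R_f\|\le1$, and $\|(Q'R_f)^{-1}\|=\|L_f\|=\|P_f\|$. Both linear solves thus have condition number at most $\|P_f\|$, however small the eigenvalues of $\rho_f$ are. This removes the corner inverses behind the first instability reported in Ref. [9]. It does not remove the second, which is a large $\|P_f\|$.

## 3 Examples

### 3.1 Plane graphs

Take a spanning tree of the dual graph, rooted at the outer face. On each bounded face, mark the edge leading to its parent. This marking is acyclic, and the unmarked edges form a spanning tree of $G$.

Here $\dim\mathcal K_f\le D\chi_{\rm parent}$. Corollary 2 therefore recovers the familiar exactness at $\chi_f\le D^{\,{\rm depth}(f)}$.

### 3.2 Cubic and hypercubic lattices

On the cubic lattice with plaquettes as faces, each message has four virtual indices. The six messages around a site form an octahedron.

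Consider a box in $\mathbb Z^d$ with coordinates $0\le x_i<\ell$. For an edge in direction $j$ at position $x$, let $i<j$ be the least index with $x_i>0$. If there is none, leave the edge unmarked. Otherwise mark it for the plaquette between it and its translate by $-\hat\imath$. Drop all other plaquettes.

The two $i$-edges of each such plaquette are unmarked. Ordering the faces by decreasing $\sum_ix_i$ therefore shows that the marking is acyclic. The unmarked edges form a spanning tree. With lossless faces, each marked edge collects only parallel bonds from one cross-section. The box is thus solved exactly with

$$\chi\le D^{\ell^{d-1}}.\tag{5}$$

When the faces contain a closed surface, solutions must be selected with care. Take any solution and tensor the virtual spaces of the six faces of one cube with $\mathbb C^q$. Extend their corners by the identity. Extend each message on an edge of the cube by the identity between its two cube faces. Equations (2) still hold, but $Z_{\rm CTM}$ is multiplied by $q^{8-12+6}=q^2$.

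The solutions in Sec. 4 avoid this ambiguity. They either come from an acyclic marking, which cannot contain a closed surface, or lie on a specified analytic branch.

### 3.3 Nested rings

Draw $h$ concentric rings of $n\ge3$ sites, and join neighboring rings by $n$ rungs of dimension $1$. Let each ring be an Ising chain with transfer matrix $W$, whose eigenvalues are $\lambda_+=2\cosh\beta$ and $\lambda_-=2\sinh\beta$, with $\beta>0$. Then $N=nh$ and $Z=(\lambda_+^n+\lambda_-^n)^h$. BP gives $\lambda_+^N$.

**Proposition 3.** With the bounded planar faces, every regular solution has $|Z_{\rm CTM}|\le\chi\lambda_+^N$. Its free-energy error per site is therefore at least

$$\frac1n\log(1+\tanh^n\beta)-\frac{\log\chi}N.$$

*Proof.* Number the rings from the outside. Mark the outer edge of every quadrilateral, and the edge $n\to1$ of the central face. By Proposition 1, $Z_{\rm CTM}=\hat Z$ and (3) holds with invertible $\rho_f$.

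Let $R_{k,i},L_{k,i}$ belong to the edge $i\to i+1$ of ring $k<h$. Contracting inward produces matrices on the rungs,

$$H_{0,i}=1,\qquad H_{k,i}=L_{k,i-1}(W\otimes H_{k-1,i})R_{k,i}.$$

The value $\hat Z$ depends on $L_{k,i-1}$ only through $H_{k,i}$. So $\tilde R_{k,i-1}$ is $(W\otimes H_{k-1,i})R_{k,i}$ times some matrix. Since $\rho_f$ is invertible, (3) gives

$$\operatorname{ran}R_{k,i-1}\subseteq(W\otimes H_{k-1,i})\operatorname{ran}R_{k,i}.$$

Comparing dimensions around the ring shows that all these inclusions are equalities. Hence $H_k=H_{k,1}\cdots H_{k,n}$ is the restriction of $W^n\otimes H_{k-1}$ to an invariant subspace. By induction, its spectral radius is at most $\lambda_+^{nk}$.

On the last ring, $\hat Z=\operatorname{tr}[L(W^n\otimes H_{h-1})R]$, and (3) says that $\operatorname{ran}R$ is invariant. Thus $\hat Z$ is a sum of at most $\chi$ eigenvalues, each of modulus at most $\lambda_+^N$. ∎

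The planar equations need an exponentially large $\chi$ on this graph. If we instead use the rings as faces, Corollary 2 gives an exact regular solution with $\chi=2$.

## 4 Results

### 4.1 Positive networks at any temperature

Call a network *$J$-positive* if all tensor entries are positive and changing one index changes an entry by a factor of at most $e^J$.

Every nearest-neighbor spin model with bounded couplings has this form. To see this, factor each bond matrix as $(WS^{-1})S$, where $S$ is the identity plus a small positive multiple of the all-ones matrix. Both factors are positive and can be absorbed into the endpoints.

**Theorem 4.** Let the network be $J$-positive.

(a) On any box in $\mathbb Z^d$ with plaquettes as faces, and for every integer $\ell\ge1$, there is a solution with $\chi\le D^{\ell^{d-1}}$ and

$$\frac1N\left|\log\frac{Z_{\rm CTM}}Z\right|\le\frac{3Jd}\ell.$$

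(b) On any simple planar graph of maximum degree $z$, and for every $b\ge1$, there is a family of cycles with at most $2b$ through each edge, and a solution with $\chi\le D$ and error per site $O(Jz/\sqrt b)$.

In both cases the faces with $\chi_f>1$ have an acyclic marking.

*Proof.* We partition the vertices into blocks, with $c$ edges between blocks.

In (a), use boxes of side at most $\ell$, so that $c\le dN/\ell$, and mark each as in Sec. 3.2.

In (b), use the Lipton–Tarjan theorem [20]: deleting $O(N/\sqrt b)$ vertices from a planar graph leaves components with at most $b$ vertices. These components and the deleted single vertices are the blocks, so $c=O(zN/\sqrt b)$. In each block, take the fundamental cycles of a spanning tree as faces and mark their non-tree edges. There are at most $2b$ such cycles.

Make all these faces lossless. Each block of the compressed network is then a tree that contracts to the original block tensor. So any fixed point of block BP [2] extends to a BP fixed point of the compressed network, with the same Bethe value. By Proposition 1 it gives a solution. A positive fixed point exists by Brouwer's theorem.

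Normalize the messages between blocks to have sum one. Changing one external index changes a block tensor by a factor of at most $e^J$. Hence every message entry, and every overlap of two opposite messages, lies between $e^{-J}/D_e$ and $e^J/D_e$.

The product of the block contractions is a weighted average of the product of block tensors. The ratio $Z/\prod_eD_e$, with the product over the $c$ edges, is the uniform average of the same function. That function varies by a factor of at most $e^{2Jc}$. Therefore $|\log(Z_{\rm CTM}/Z)|\le3Jc$. ∎

The error per site in (a) is $O\big((\log\chi)^{-1/(d-1)}\big)$, including at critical points. The next two theorems give much smaller errors under stronger assumptions, using solutions that truncate the corner spectra.

### 4.2 Networks near corner double lines

Suppose that vertex degrees, face lengths and the number of faces through an edge are at most $\Delta$. Suppose also that two faces share at most one edge. The cubic lattice with all plaquettes is an example.

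In a *corner-double-line network* $T^0$, the space of an edge is $\mathcal N_e\oplus\bigotimes_{f\ni e}\mathcal W_{e,f}$. The tensor $T_v^0=\bigotimes_{f\ni v}M_{v,f}$ vanishes on the $\mathcal N_e$. Each matrix $M_{v,f}$ connects the two wires $\mathcal W_{e,f}$ of $f$ at $v$. Let $M_f$ be the product of these matrices around $f$, so that $Z(T^0)=\prod_f\operatorname{tr}M_f$.

Choose a radius $r_f>0$ for each face. Let $\chi_f$ be the number of eigenvalues of $M_f$ with modulus greater than $r_f$, and let $\tau_f$ be their sum. Let $\Lambda\ge2$ be a common upper bound for

$$\|M_{v,f}\|,\quad r_f,\quad|\tau_f|^{-1},\quad|\operatorname{tr}M_f|^{-1},\quad\max_{|z|=r_f}\|(z-M_f)^{-1}\|,$$

for every starting point of the product $M_f$.

**Theorem 5.** There are constants $p=p(\Delta)$ and $C=C(\Delta,D)$ with the following property. Put $\delta_0=1/(C\Lambda^p)$. If $\delta=\max_v\|T_v-T_v^0\|\le\delta_0$, then (2) has a regular solution with dimensions $\chi_f$. It is analytic in $T$ and, for a suitable branch of the logarithm,

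$$\left|\log\frac{Z_{\rm CTM}}Z-\sum_f\log\frac{\tau_f}{\operatorname{tr}M_f}\right|\le N\frac\delta{\delta_0}.\tag{6}$$

If $\dim\mathcal W_{e,f}=\chi_f$ for all $e$ and $f$, then $|\log(Z_{\rm CTM}/Z)|\le N(\delta/\delta_0)^2$.

The proof is in Appendix A. It finds the solution by a local iteration that converges geometrically.

For example, put an Ising ring on every plaquette of the cubic lattice and perturb all tensors arbitrarily. The $\chi=1$ branch is BP, and its bulk error per site is $3\log(1+\tanh^4\beta)+O(\delta)$. At $\chi=2$ the error is $O(\delta^2)$.

### 4.3 Weak coupling to all orders

By a *tiling* we mean a finite straight-line plane graph with these properties:

- Its bounded faces are convex and have diameter at most $1$.
- Every unit square meets at most $\Delta$ edges.
- The union of the bounded faces contains all edges, and meets each vertical line in an interval or not at all.

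After rescaling, this includes vertically convex patches of the Archimedean, Union Jack and Penrose tilings.

A network has *coupling $t$* if $\|T_v-|0\cdots0\rangle\|\le t$ for every $v$. The tensors may be complex and may vary from site to site. The zero-field Ising model has this form after normalization, with $t=O(\tanh\beta)$.

**Theorem 6.** For every integer $k\ge1$ there are $\chi$, $t_0>0$ and $C$, depending only on $k,\Delta,D$, with the following property. For every network with coupling $t\le t_0$ on a tiling, Eqs. (2) with the planar faces have a solution of bond dimension at most $\chi$ with

$$\frac1N\left|\log\frac{Z_{\rm CTM}}Z\right|\le Ct^k.$$

The solution comes from an acyclic marking. For fixed $\Delta$ and $D$, one can take $\log\chi=O(kD^{\Delta k})$.

The proof is in Appendix B. The difficulty is that the corner products need not be normal and may have arbitrarily small spectral gaps. We truncate only on widely separated faces, so that their mutual influence is smaller than the scale set by their resolvents.

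## 5 Conclusions

We have formulated CTM message passing on arbitrary graphs, and have given a version of CTMRG without inverse corner matrices. We have proved that the equations have accurate solutions at size-independent bond dimension in three regimes. We have also shown that planar faces alone are not enough for all planar graphs.

The results have limits. We have not proved convergence of the iteration of Sec. 2.4, nor tested it numerically. The bond dimensions in Theorems 4 and 6 are worst-case bounds and are probably far larger than needed in practice. The solutions in those two theorems may have singular corners, which (2) allows.

Two questions remain open. One is whether Theorem 6 holds with $\chi=e^{O(k)}$. The other is whether it extends to three dimensions. That extension may require tensors on three-dimensional cells in addition to faces.

## A Proof of Theorem 5

We call a quantity *polynomial* if it is bounded by $C(\Delta,D)\Lambda^{p(\Delta)}$. The exponent must not depend on $D$, because Appendix B uses this.

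**One face.** Number the vertices $1,\dots,n$ cyclically. Let $M_i$ be the matrix at vertex $i$, and let edge $i$ run from $i$ to $i+1$.

On each wire, the spectral projector $\frac1{2\pi i}\oint_{|z|=r_f}(z-M_f)^{-1}dz$ has norm at most $\Lambda^2$. The $M_i$ intertwine these projectors. In orthonormal bases of their kernels and ranges,

$$M_i=m_i\oplus q_i,$$

where $m_i$ is $\chi_f\times\chi_f$. This change of basis is a gauge transformation of the network with polynomial condition number.

Put $m=m_1\cdots m_n$, $q=q_1\cdots q_n$, $\bar m_i=m_{i+1}\cdots m_{i-1}$ and $\tau=\operatorname{tr}m$. The formula

$$m^{-1}=-\frac1{2\pi i}\oint(z-m)^{-1}\frac{dz}z$$

shows that $m^{-1}$, and hence each $m_i^{-1}$, has polynomial norm.

Let $b_i$ and $a_i$ be the messages at the start and end of edge $i$. For this face alone, (1) reads

$$\operatorname{tr}(X_1\cdots X_n)\prod_i\frac{\operatorname{tr}(a_{i-1}M_ib_i)}{\operatorname{tr}(b_iX_ia_i)}.$$

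We restrict to the slice

$$a_i=(1\;\;a_i'),\qquad b_i=\begin{pmatrix}\bar m_i+\eta_i\\b_i'\end{pmatrix},\qquad X_i=m_i+\xi_i,$$

with $\operatorname{tr}(m_i\eta_i)=\operatorname{tr}(\xi_i\bar m_i)=0$. At its origin,

$$a_{i-1}M_i=X_ia_i,\qquad M_ib_i=b_{i-1}X_{i-1},\qquad a_ib_i=\bar m_i.$$

These are Eqs. (2), and all local contractions equal $\tau$.

The quadratic part of the logarithm of the functional is $\tau^{-1}$ times

$$\mathcal Q(\xi)-\sum_i\operatorname{tr}(\xi_i\eta_i)+\sum_i\operatorname{tr}\big[(a'_{i-1}q_i-m_ia_i')\,b_i'\big],$$

where the quadratic form $\mathcal Q$ comes from $Z_f$.

The pairing between $\xi_i$ and $\eta_i$ is nondegenerate with polynomial inverse, since $\operatorname{tr}(m_i\bar m_i)=\tau$. The $(\xi,\eta)$ block is block triangular, so it also has a polynomial inverse.

To invert the $(a',b')$ block, we solve $a'_{i-1}q_i-m_ia_i'=c_i$. Eliminating variables around the face leaves $a_n'q-ma_n'=c$. Its unique solution is

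$$a_n'=\frac1{2\pi i}\oint_{|z|=r_f}(z-m)^{-1}c\,(z-q)^{-1}dz.$$

The one-face Hessian therefore has a polynomial inverse.

**The whole network.** Tensor products of the one-face messages, with the same corners, solve (2) for $T^0$. Their value is $\prod_f\tau_f$.

For each factor $\mu=a_i$ or $b_i$, split its space as $\mathbb C\mu\oplus\mu^\perp$. Here $\mu^\perp$ consists of the variations annihilated by the one-face environment of $\mu$. By stationarity, this environment is the same at the vertex and at the edge.

A variation of $B_{v,e}$ then splits into a component in $\mathcal N_e$ and components labeled by sets $S$ of faces. The set $S$ lists the factors lying in $\mu^\perp$. We freeze the component $S=\emptyset$. For $S=\{f\}$ and for the corners, we use the one-face slice. All other components are free.

On this slice there are no first-order terms. A second-order term vanishes unless its two variations have the same set $S$, where a variation of $X_{e,f}$ counts as $S=\{f\}$. Two different edges share at most one face. Hence components with $|S|\ge2$ do not couple through a vertex, and neither do components in $\mathcal N_e$. The Hessian $H$ of $\log Z_{\rm CTM}$ is thus a direct sum of:

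- the one-face Hessians;
- for each edge and each $|S|\ge2$, the tensor product over $S$ of the pairings $\operatorname{tr}(\delta b\,m_i\,\delta a)/\tau$ between $b_i^\perp$ and $a_i^\perp$;
- for each edge, the pairing of the $\mathcal N_e$ components through the matrices $m_i/\tau$.

Each block involves boundedly many variables and has a polynomial inverse. So $H^{-1}$ is polynomial in the maximum norm, uniformly in $N$.

Each component of the gradient depends on boundedly many variables. Its first and second derivatives are polynomial on a ball of inverse-polynomial radius. For a suitable $\delta_0$, the map

$$x\mapsto x-H^{-1}\nabla\log Z_{\rm CTM}(x)$$

is therefore a contraction of such a ball. Its fixed point is analytic in $T$, and its norm is at most $\delta$ times a polynomial. The corners remain invertible.

**The frozen directions.** These are the scales of all unknowns and, at each corner, the variations $\delta a_i=(\alpha\;\;0)$ with $\operatorname{tr}(\alpha\bar m_im_i)=0$. Consider the rescalings together with the gauge generators

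$$\delta a_i=\alpha a_i,\qquad\delta b_{i+1}=-b_{i+1}\alpha,\qquad\delta X_i=-X_i\alpha,\qquad\delta X_{i+1}=\alpha X_{i+1}.$$

At the origin the last three variations lie in the slice. So the linear map from these generators to the frozen coordinates is the identity.

At the fixed point, this map differs from the identity by $\delta$ times a polynomial in the maximum norm, so it is invertible. The symmetry directions and the slice therefore span all variations. The fixed point solves the full equations (2).

**The error.** Expanding in $T_v-T_v^0$ gives

$$Z/Z(T^0)=\sum_A\zeta(A),$$

where $A$ is the set of perturbed vertices. Call two vertices neighbors if they share an edge or a face. Then $\zeta$ factorizes over the connected components of $A$. Also $|\zeta(A)|\le\varepsilon^{|A|}$, with $\varepsilon$ equal to $\delta$ times a polynomial.

The Kotecký–Preiss theorem [21] says that such a sum, on a graph of bounded degree and for small $\varepsilon$, is nonzero and has an analytic logarithm of size $O(\varepsilon N)$. The quantity $\log(Z_{\rm CTM}/\prod_f\tau_f)$ is a sum of $O(N)$ local terms, each at most $\delta$ times a polynomial.

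After decreasing $\delta_0$, the expression inside the modulus in (6) is analytic and bounded by $N$ for $\delta\le\delta_0$. It vanishes at $T^0$. The Schwarz lemma along the complex line through $T^0$ and $T$ gives (6).

Finally, suppose there are no blocks $q_i$. Then the messages at the origin give $T_v$ the environment $\bigotimes_f\bar m_i/\tau_f$, which is exact. By stationarity, the first derivatives of $\log Z_{\rm CTM}$ and $\log Z$ agree at $T^0$. The zero is then double, and the Schwarz lemma gives the quadratic bound. ∎

## B Proof of Theorem 6

Write $T_v=|0\cdots0\rangle+\theta_v$. Let $p$ be the exponent in Theorem 5 for $\Delta=4$, and set

$$n=D^{\Delta k},\qquad w=k+pk(n+1).$$

All constants below depend only on $k,\Delta,D$, and $t$ is sufficiently small.

We use one elementary fact. Suppose an analytic function of boundedly many $\theta_v$ vanishes whenever fewer than $j$ of them are nonzero. Then it is $O(t^j)$, because every monomial of lower degree involves fewer than $j$ vertices. Only finitely many local configurations occur, so the constants are uniform.

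**Blocking.** Overlay a square grid of mesh $4w$ whose lines avoid the vertices and whose nodes avoid the edges. Keep the $O(N)$ squares within distance $w$ of $G$.

Contract the contents of each square $b$ into a tensor $\mathbb T_b$. Its legs are the points where edges cross its sides. An edge that cuts across a corner of the square is an identity wire. The $\mathbb T_b$ form a coarse network with the same $Z$. As its faces, take the four-cycles around the nodes within distance $w$ of $G$.

On leg $i$, let $a^\dagger_{i,s}=|s\rangle\langle0|$ for $s\ne0$. These operators commute, and the product of two on the same leg vanishes. As in Ref. [22], there is a unique representation

$$\mathbb T_b=z_b\exp\Big(\sum_Sc_S\Big)|0\rangle,\qquad z_b=1+O(t).$$

Here $S$ runs over nonempty sets of legs, and $c_S$ is a linear combination of products $\prod_{i\in S}a^\dagger_{i,s_i}$. If $\mathbb T_b$ factorizes over a partition of the legs, then $c_S=0$ for every $S$ meeting two parts.

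If fewer than $j$ vertices are perturbed, $\mathbb T_b$ factorizes over groups of legs of diameter at most $j$. Consequently

$$c_S=O(t^j)\quad\text{if }\operatorname{diam}S>j.\tag{7}$$

Drop all terms with diameter greater than $w$. Each remaining $S$ either lies on one side, or meets two adjacent sides and lies within distance $w$ of their common node.

For a side $e$ with end nodes $f$ and $f'$, let $\mathcal W_{e,f}$ be the space of its legs within distance $w$ of $f$. Define $\iota_{b,e}$ on $\mathcal W_{e,f}\otimes\mathcal W_{e,f'}$ by putting the other legs of $e$ in state $0$ and applying $\exp(\sum_{S\subset e}c_S)$. Let $M'_{b,f}$ be the exponential of the two-sided terms at $f$, applied to $|0\rangle$. Then

$$\mathbb T_b=z_b\Big(\bigotimes_e\iota_{b,e}\Big)\Big(\bigotimes_fM'_{b,f}\Big)+O(t^w).$$

**Reduction to corner double lines.** Let $e$ separate squares $b$ and $b'$, and put $\Gamma=\iota_{b,e}^{\mathsf T}\iota_{b',e}$. The one-sided terms vanish at $\theta=0$, so $\Gamma=1+O(t)$. Define

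$$\gamma=\langle00|\Gamma|00\rangle,\qquad\Gamma_f=\gamma^{-1}\langle0|_{f'}\Gamma|0\rangle_{f'},$$

and define $\Gamma_{f'}$ likewise.

If fewer than $w$ vertices are perturbed, both exponentials factorize over common groups of legs of diameter at most $w$. No group reaches both end zones of $e$, since these are $2w$ apart. In that case $\Gamma$ is exactly a tensor product. In general, therefore,

$$\Gamma=\gamma\,\Gamma_f\otimes\Gamma_{f'}+O(t^w).$$

Change basis on $e$, using the columns of $\iota_{b,e}$ together with a basis of $\mathcal N_e=\ker\iota_{b',e}^{\mathsf T}$. This change can be taken to be $1+O(t)$. It turns $\iota_{b,e}$ into the inclusion and $\iota_{b',e}$ into the inclusion times $\Gamma$.

Absorb each $\Gamma_f$ into a neighboring $M'$. Remove the scalars $z_b$ and $\gamma$, which multiply $Z$ and $Z_{\rm CTM}$ equally. The coarse network is now within $\delta=O(t^w)$ of a corner-double-line network with bounded matrices. At $\theta=0$ every wire ends in state $0$, so $\operatorname{tr}M_f=1+O(t)$.

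**The resolvent.** By (7), each $M'_{b,f}$ is within $O(t^k)$ of a matrix supported on the legs within distance $k$ of $f$. That matrix has rank at most $n$. So all singular values $s_i$ of $M_f$ are $O(1)$, and all but $n$ of them are $O(t^k)$.

The matrix $M_f$ has boundedly many eigenvalues. We can therefore choose $r_f\in[t^k,2t^k]$ at a distance of order $t^k$ from all their moduli. Then $|\det(1-M_f/z)|$ is bounded below on $|z|=r_f$.

The modulus of a determinant is the product of the singular values, and $s_i(1-M_f/z)\le1+s_i/r_f$. Hence

$$\|(1-M_f/z)^{-1}\|\le\frac{\prod_i(1+s_i/r_f)}{|\det(1-M_f/z)|}=O(t^{-kn}).$$

The discarded eigenvalues have modulus at most $2t^k$, so $\tau_f=\operatorname{tr}M_f+O(t^k)$.

Theorem 5 now applies with $\Lambda=O(t^{-k(n+1)})$. By the choice of $w$, we have $\delta/\delta_0=O(t^k)$. This gives a regular solution on the coarse network with

$$|\log(Z_{\rm CTM}/Z)|=O(Nt^k).$$

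We undo the basis changes and rescalings, which preserves this solution and its error.

**Return to the original graph.** At a node outside the tiling, one of the two vertical sides crosses no edge. There $M_f$ has rank one, so $\chi_f=1$ and we drop the face.

For each remaining node, mark the side directly above it. This marking is acyclic. On each vertical grid line, at most one unmarked side has dimension greater than one, namely the side containing the lower end of the tiling. The nontrivial unmarked coarse edges therefore form a forest.

By Proposition 1, the coarse solution gives matrices $L_f,R_f$ at the nodes. They satisfy (4) for the function $\hat Z(L,R)$, and $\hat Z=Z_{\rm CTM}\neq0$.

In $G$, each vertical grid line passes through a sequence of distinct faces, by convexity. Different lines pass through different faces. On each of these faces, mark the edge through which the line enters from above. Extend the resulting dual tree to a spanning tree by shortest paths. These paths have length at most $4\Delta w$, as one sees by moving horizontally to a grid line or to the boundary.

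On each face containing a node, use the $L_f,R_f$ of that node. Make all other faces lossless. Lossless faces only reroute indices. So at a node, $\mathcal K_f$ consists of the index of the preceding node and the bonds crossing the grid line between the two. This is the same space as in the coarse network, and $\hat Z(L,R)$ is the same function.

Equation (4) thus holds at the nodes, and it holds trivially elsewhere. Proposition 1 gives a solution on $G$ with the same value $Z_{\rm CTM}$.

At a node, $\chi_f\le D^{\Delta w}$. Every other face is at most $8\Delta w$ steps in the dual tree from a node or from the outer face. Hence $\chi\le D^{9\Delta w}$. ∎
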